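# A dichotomy for Turán numbers in the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{ex}(Q_n,H)$ be the largest number of edges in an $H$-free subgraph of the hypercube $Q_n$. We determine all graphs $H$ for which $\mathrm{ex}(Q_n,H)=O(n^{1-\varepsilon}2^n)$ for some $\varepsilon>0$. They are exactly the graphs whose components lie in the series-parallel class introduced by Zhu. Every other graph satisfies $\mathrm{ex}(Q_n,H)\ge n2^n/(\log n)^{O(1)}$. The same criterion separates polynomial from at least stretched-exponential growth of multicolour Ramsey numbers in the hypercube. We also prove that $\mathrm{ex}(Q_n,C_{2\ell})=n^{1/2+\Theta(1/\ell)}2^n$ for all $\ell\ge 6$. For large odd $\ell$, the best previous exponent was $2/3+O(\log \ell/\ell)$.

## 1. Introduction

The vertices of $Q_n$ are the subsets of $[n]$. For $i\notin x$, the edge $\{x,x\cup\{i\}\}$ has *direction* $i$, *lower end* $x$ and *upper end* $x\cup\{i\}$. There are $n2^{n-1}$ edges. A graph $H$ has a *power saving* if $\mathrm{ex}(Q_n,H)=O(n^{1-\varepsilon}2^n)$ for some $\varepsilon>0$. Implied constants may depend on the forbidden graph.

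For ordinary Turán numbers, the graphs with a power saving are exactly the bipartite graphs. A central problem about the hypercube is to find the property that replaces bipartiteness [5, 9, 15].

### Previous results

*Upper bounds.* Chung [7] and Füredi and Özkahya [11, 12] proved power savings for $C_8$ and for all even cycles of length at least 12. Conlon [9] extended this to all graphs with a "partite representation". Axenovich, Martin and Winter [5] applied his theorem to subdivisions. Axenovich [2] found graphs of zero Turán density with no partite representation.

The most general result is due to Zhu [15]. He proved a power saving for a class built from spanning trees of series-parallel graphs, which contains the earlier examples. He raised the possibility that this class is the complete answer, and verified this in some small cases.

*Lower bounds.* A graph that does not embed between two consecutive levels of a cube has positive Turán density. More generally, so does every graph that fails the Ramsey criterion of Alon, Radoičić, Sudakov and Vondrák [1].

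The cycle $C_{10}$ satisfies that criterion. Axenovich, Martin and Winter [5] proved $\mathrm{ex}(Q_n,C_{10})=\Omega(n2^n/(\log n)^{\log_2 3})$. Grebennikov and Marciano [13] removed the logarithm, using a construction of Ellis, Ivan and Leader [10]. Axenovich and Pejić [4] found further graphs of positive density that have large girth.

Each of these constructions detects a particular obstruction. To my knowledge, no lower bound of the form $n^{1-o(1)}2^n$ was known for a general graph outside Zhu's class.

### The classification

A *pattern* is a connected subgraph $P$ of a hypercube, with at least one edge, considered together with its embedding. Let $S(P)$ be the set of directions of its edges. All other coordinates are constant on $P$. Write $w_I(x)=|x\cap I|$.

**Definition.** A set $I\subseteq S(P)$ is *layered* if $w_I$ takes exactly two values on $V(P)$. These values are consecutive, since $P$ is connected. The set $I$ is *recursively layered* if either

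- $|I|=1$, or
- $I$ is layered and is the disjoint union of two recursively layered sets.

The pattern $P$ is recursively layered if $S(P)$ is. A connected graph is recursively layered if it is isomorphic to such a pattern.

For example, the 8-cycle $1,12,2,23,3,34,4,14$ is recursively layered, by the split $\{1,3\}\cup\{2,4\}$. The hexagon $1,12,2,23,3,13$ is not, because no pair of its directions is layered.

The definition restates Zhu's notion of a *product-join-reducible* graph. He proved that these are exactly the connected graphs in his series-parallel class [15]. Our proofs use only the definition above.

**Theorem 1.** For every $d\ge1$ there is a constant $K=K(d)$ such that the following holds for every connected graph $H$ with $d$ edges.

(a) If $H$ is recursively layered, then $\mathrm{ex}(Q_n,H)=O(n^{1-\varepsilon}2^n)$ with $\varepsilon=2^{1-d}$.

(b) Otherwise, $\mathrm{ex}(Q_n,H)=\Omega\big(n2^n/(\log n)^{K}\big)$.

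Part (a) is Zhu's theorem, and we include a short proof for completeness. **Part (b) is the main new result.** It follows from one explicit colouring that avoids all the relevant graphs at once.

**Theorem 2.** For every $d\ge1$ there is a constant $K=K(d)$ with the following property. For all $n\ge2$, the edges of $Q_n$ can be coloured with $O_d((\log n)^K)$ colours so that every monochromatic pattern with at most $d$ directions is recursively layered.

Let $r_\square(H;q)$ be the least $n$ such that every $q$-colouring of $E(Q_n)$ contains a monochromatic copy of $H$, or $\infty$ if there is no such $n$.

**Corollary 3.** For any graph $H$ with at least one edge, the following are equivalent.

1. $H$ has a power saving.
2. $\mathrm{ex}(Q_n,H)=O(n2^n/(\log n)^M)$ for every fixed $M$.
3. $r_\square(H;q)$ is bounded by a polynomial in $q$.
4. Every component of $H$ that has an edge is recursively layered.

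If these fail, then $r_\square(H;q)\ge \exp(q^{c})$ for some $c>0$ and all large $q$.

Condition 4 is a finite check, so it is decidable whether a graph has a power saving. Corollary 3 also excludes intermediate growth rates such as $n2^n e^{-\sqrt{\log n}}$.

Theorem 1 does not decide whether every graph in case (b) has positive Turán density. That question remains open. Section 6 shows that a logarithmic loss does occur for a natural infinite family of patterns that are not recursively layered.

### Cycles

For $a\ge2$ it is known [7, 9] that
$$\mathrm{ex}(Q_n,C_{4a})=O\big(n^{1/2+1/(2a)}2^n\big).\tag{1}$$
For $C_{2\ell}$ with $\ell\ge7$ odd, the known exponents of $n$ were larger:

- $6/7$ for $C_{14}$, by Füredi and Özkahya [11];
- $5/6+1/(3(\ell-3))$, by Axenovich [3];
- $2/3+O(\log\ell/\ell)$, by Tomon [14].

**Theorem 4.** Let $\ell\ge7$ be odd and let $a=\lfloor(\ell+1)/4\rfloor$. Then
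$$\mathrm{ex}(Q_n,C_{2\ell})=O\big(n^{1/2+1/(2a)}2^n\big).$$

In particular, $\mathrm{ex}(Q_n,C_{14})=O(n^{3/4}2^n)$. The standard random construction gives $\mathrm{ex}(Q_n,C_{2\ell})=\Omega(n^{1/2+1/(4\ell-2)}2^n)$. So the exponent of $n$ for long even cycles is $1/2+\Theta(1/\ell)$ in both residue classes modulo 4.

## 2. Splitting a layered set

The following lemma supplies one step of a recursive layering. If $j\notin I$, then $w_I$ has the same value at both ends of an edge of direction $j$. We call this its value on the edge.

**Lemma 5.** Let $P$ be a pattern, and let $I=I_1\sqcup I_2$ be layered, with $I_1$ and $I_2$ nonempty. Suppose that

- for each $j\in I_1$, the function $w_{I_2}$ has the same value on all edges of direction $j$;
- for each $j\in I_2$, the function $w_{I_1}$ has the same value on all edges of direction $j$.

Partition $I_1$ and $I_2$ according to these values. Then the resulting parts can be ordered as $J_1,\dots,J_t$ so that every $J_s$ and every union $J_1\cup\dots\cup J_s$ is layered.

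*Proof.* Let $k$ and $k+1$ be the values of $w_I$, and put $z=w_{I_1}-w_{I_2}$. For an integer $u$, let $\pi(u)\in\{0,1\}$ be the residue of $u-k$ modulo 2. Since $z\equiv w_I\pmod 2$, we have $w_I=k+\pi(z)$ on $V(P)$.

There are three kinds of edge.

- If the direction is in $I_1$ and $w_{I_2}=b$ on the edge, then $z$ takes the values $k-2b$ and $k-2b+1$ at its ends.
- If the direction is in $I_2$ and $w_{I_1}=b$ on the edge, then $z$ takes the values $2b-k-1$ and $2b-k$ at its ends.
- If the direction is outside $I$, then $z$ does not change along the edge.

Let $M_c$ be the set of directions whose edges join a vertex with $z=c$ to a vertex with $z=c+1$. The numbers $k-2b$ and $2b'-k-1$ have different parities. Hence the parts in the statement are exactly the nonempty sets $M_c$.

Fix integers $\alpha<\beta$. Put $M=\bigcup_{\alpha\le c<\beta}M_c$ and $\bar z=\max(\alpha,\min(z,\beta))$. Along an edge with direction in $M$, both $w_M$ and $\pi(\bar z)$ change by the same amount as $w_I$. Along any other edge, neither changes. Since $P$ is connected, $w_M-\pi(\bar z)$ is constant. So $M$ is layered whenever it is nonempty. Ordering the nonempty sets $M_c$ by increasing $c$ proves the lemma. ∎

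## 3. The colouring: proof of Theorem 2

We arrange the coordinates in a binary tree and colour each edge by the increments of boundedly many polynomials, modulo a prime of order $\log n$.

The quadratic polynomials give a tree version of the prefix colourings in [1, 5, 8]. They are enough to apply Lemma 5 once. However, the parts produced by that lemma need not be nodes of the tree, and to continue we must control their weights too. The polynomials of higher degree do this. Powers of the depth separate the contributions of different levels of the tree, as in the parity checks of a Reed–Solomon code.

### 3.1 Construction

Fix $d\ge 1$ and $n\ge2$, and let $L=\lceil\log_2n\rceil$. Take a rooted tree with leaf set $[n]$ and height at most $L$, in which each internal node $U$ has exactly two children, $U'$ (left) and $U''$ (right). We identify each node with the set of leaves below it. Let $h(U)$ be the depth of $U$. Internal nodes have depths in $\{0,\dots,L-1\}$.

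Choose a prime $p$ with $\max(d,L)<p\le2\max(d,L)$.

Define finite sets of formal symbols by
$$\Sigma_0=\{\bullet\},\qquad \Sigma_{r+1}=\{\bullet\}\cup\{(\sigma,\tau,a):\ \sigma,\tau\in\Sigma_r,\ 0\le a<d\}.$$
Then $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$, and these sets do not depend on $n$.

For each node $T$ and each symbol, define a function $V(Q_n)\to\mathbb F_p$ recursively by
$$f_T^{\bullet}(x)=|x\cap T|,\qquad 
f_T^{(\sigma,\tau,a)}(x)=\sum_{\substack{U\subseteq T\\ U\text{ an internal node}}}h(U)^a\,f^\sigma_{U'}(x)\,f^\tau_{U''}(x),\tag{2}$$
where $0^0=1$. By induction, $f_T^\sigma(x)$ depends only on $x\cap T$. If $T$ is a leaf and $\sigma\ne\bullet$, then $f_T^\sigma=0$.

For a function $f$ on vertices and an edge $e$ with lower end $x$ and upper end $y$, write $\partial f(e)=f(y)-f(x)$. Put $R=d^2$, and give $e$ the colour
$$\Big(|x|\bmod 2,\ \big(\partial f^\sigma_{[n]}(e)\big)_{\sigma\in\Sigma_R}\Big).$$
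With $K=|\Sigma_R|$, there are at most $2p^{K}=O_d((\log n)^K)$ colours.

For the rest of this section, fix a monochromatic pattern $P$ whose direction set $S=S(P)$ has size at most $d$. We must show that $S$ is recursively layered.

The lower ends of the edges of $P$ all have sizes of the same parity. So adjacent edges of $P$ join the same two levels of the cube. Since $P$ is connected, $S$ is layered.

### 3.2 Two closure properties

We work with functions $E(P)\to\mathbb F_p$, multiplied pointwise. When a function on vertices multiplies a function on edges, it is evaluated at the lower end. For $J\subseteq[n]$, let $\chi_J$ be the indicator of the edges of $P$ with direction in $J$. Note that $\chi_J=\partial w_J$.

For a node $T$ and $0\le r\le R$, define a space of functions on $E(P)$ by
$$\Omega_T^r=\operatorname{span}_{\mathbb F_p}\{\partial f_T^\sigma:\sigma\in\Sigma_r\}.$$
These spaces increase with $r$. Each contains $\chi_T$, and its members vanish on edges with direction outside $T$. For a leaf $\{j\}$ we have
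$$\Omega^r_{\{j\}}=\mathbb F_p\cdot\chi_{\{j\}}.\tag{3}$$

**Lemma 6.** The following statements hold.

- $(\mathrm A_r)$, for $0\le r\le R$: if $T\subseteq U$ are nodes, then $\chi_T\,\Omega_U^r\subseteq\Omega_T^r$.
- $(\mathrm B_r)$, for $0\le r<R$: if $A$ and $B$ are the two children of a node, in either order, and $\tau\in\Sigma_r$, then $f_B^\tau\,\Omega_A^r\subseteq\Omega_A^{r+1}$.

*Proof.* Statement $(\mathrm A_0)$ holds because $\chi_T\chi_U=\chi_T$. Assume $(\mathrm A_r)$ for some $r<R$. We prove $(\mathrm A_{r+1})$ and $(\mathrm B_r)$.

Fix a node $T$ of depth $m$, and let
$$[n]=U_0\supset U_1\supset\dots\supset U_m=T$$
be the path from the root to $T$. For $0\le s<m$, let $B_s=U_s\setminus U_{s+1}$ be the sibling of $U_{s+1}$.

Fix $\sigma,\tau\in\Sigma_r$, and for $0\le s<m$ set
$$\eta_s=\chi_T\;\partial\big(f^\sigma_{U_s'}f^\tau_{U_s''}\big).$$
A function of $x\cap B_s$ does not change along an edge with direction in $T$. Therefore
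$$\eta_s=\begin{cases}
f^\tau_{B_s}\,\chi_T\,\partial f^\sigma_{U_{s+1}}&\text{if }U_{s+1}=U_s',\\[2pt]
f^\sigma_{B_s}\,\chi_T\,\partial f^\tau_{U_{s+1}}&\text{if }U_{s+1}=U_s''.
\end{cases}\tag{4}$$

Let $0\le k\le m$. An internal node contained in $U_k$ is contained in $T$, or is disjoint from $T$, or is one of $U_k,\dots,U_{m-1}$. In (2), the summands for nodes disjoint from $T$ do not change along edges with direction in $T$. Hence, for $0\le a<d$,
$$\chi_T\,\partial f^{(\sigma,\tau,a)}_{U_k}=\partial f_T^{(\sigma,\tau,a)}+\sum_{s=k}^{m-1}s^a\eta_s.\tag{5}$$

Take $k=0$. Since $P$ is monochromatic, the left side of (5) is a constant multiple of $\chi_T$. It follows that
$$\sum_{s=0}^{m-1}s^a\eta_s\in\Omega_T^{r+1}\qquad(0\le a<d).\tag{6}$$

If $B_s\cap S=\varnothing$, then $x\cap B_s$ is constant on $P$. The first factor in (4) is then a constant, so $\eta_s\in\Omega_T^r$ by $(\mathrm A_r)$. We may remove all these terms from (6).

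The sets $B_s$ are pairwise disjoint, so the number $q$ of remaining indices is at most $|S|\le d$. These indices are distinct modulo $p$, because $p>L$. The relations (6) for $0\le a<q$ therefore have an invertible Vandermonde coefficient matrix. We conclude that
$$\eta_s\in\Omega_T^{r+1}\qquad\text{for all }0\le s<m.\tag{7}$$

By (5) and (7), $\chi_T\,\partial f_{U_k}^{(\sigma,\tau,a)}\in\Omega_T^{r+1}$ for every $k$. The symbol $\bullet$ is covered by $(\mathrm A_0)$. Since $T,\sigma,\tau,a$ were arbitrary, this proves $(\mathrm A_{r+1})$.

Finally, take $T=A$ and $s=m-1$, so that $B_s=B$. If $A$ is the left child, then (4) and (7) give $f_B^\tau\,\partial f_A^\sigma\in\Omega_A^{r+1}$. If $A$ is the right child, the same follows after interchanging $\sigma$ and $\tau$. This proves $(\mathrm B_r)$. ∎

### 3.3 The induction

**Lemma 7.** Let $I\subseteq S$ be layered. Suppose that $\chi_I\in\Omega_U^r$ for some node $U$ and some $r\ge0$ with $r+d(|I|-1)\le R$. Then $I$ is recursively layered.

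*Proof.* We use induction on $|I|$. The case $|I|=1$ is trivial, so let $|I|\ge2$. Then $r+d\le R$.

Members of $\Omega_U^r$ vanish in directions outside $U$, so $I\subseteq U$. By $(\mathrm A_r)$, we may replace $U$ by the smallest node containing $I$. Let $A$ and $B$ be its children. The sets $I_1=I\cap A$ and $I_2=I\cap B$ are nonempty, and $(\mathrm A_r)$ gives
$$\chi_{I_1}\in\Omega_A^r,\qquad \chi_{I_2}\in\Omega_B^r.$$

We have $\partial w_{I_2}=\chi_{I_2}\in\Omega_B^r$, and $P$ is connected. So on $V(P)$, the function $w_{I_2}$ modulo $p$ is a constant plus a linear combination of the functions $f_B^\tau$ with $\tau\in\Sigma_r$. By $(\mathrm B_{r'})$,
$$w_{I_2}\,\Omega_A^{r'}\subseteq\Omega_A^{r'+1}\qquad(r\le r'<R).\tag{8}$$

The values of $w_{I_2}$ lie in $\{0,\dots,d\}$, and $p>d$. By interpolation, for each integer $b$ the indicator $\mathbf 1[w_{I_2}=b]$ is a polynomial over $\mathbb F_p$ in $w_{I_2}$ of degree at most $d$. Applying (8) at most $d$ times, we obtain
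$$\omega_b:=\mathbf 1[w_{I_2}=b]\,\chi_{I_1}\in\Omega_A^{r+d}.$$

Let $j\in I_1$. By $(\mathrm A_{r+d})$ and (3), $\chi_{\{j\}}\omega_b$ is a multiple of $\chi_{\{j\}}$. Thus each $\omega_b$ is constant on the edges of direction $j$. In other words, $w_{I_2}$ has the same value on all these edges. If $J$ is the set of $j\in I_1$ for which this value is $b$, then $\chi_J=\omega_b\in\Omega_A^{r+d}$.

The same argument applies with $(I_1,A)$ and $(I_2,B)$ interchanged. So the hypotheses of Lemma 5 hold. Let $J_1,\dots,J_t$ be the parts it provides.

Each $J_s$ is layered and has $|J_s|\le|I|-1$. Its indicator $\chi_{J_s}$ lies in $\Omega_A^{r+d}$ or $\Omega_B^{r+d}$, and
$$(r+d)+d(|J_s|-1)\le r+d(|I|-1)\le R.$$
By induction, each $J_s$ is recursively layered. The unions $J_1\cup\dots\cup J_s$ are layered, so they are recursively layered for $s=2,\dots,t$ in turn. The last union is $I$. ∎

The set $S$ is layered, $\chi_S=\chi_{[n]}\in\Omega^0_{[n]}$, and $d(|S|-1)\le R$. Lemma 7 shows that $S$ is recursively layered. This proves Theorem 2. ∎

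## 4. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1(b).** Every copy of $H$ in $Q_n$ is a pattern with at most $d$ directions. If $H$ is not recursively layered, every colour class in Theorem 2 is therefore $H$-free. The largest class has $\Omega(n2^n/(\log n)^K)$ edges. ∎

**Proof of Theorem 1(a).** This is Zhu's duplication argument [15] in our notation. Let $G\subseteq Q_n$ have $\delta n2^{n-1}$ edges, and identify $V(Q_n)$ with $\mathbb F_2^n$.

Given a pattern $P$, delete its constant coordinates, so that its vertices are subsets of $S=S(P)$. Choose $z\in\mathbb F_2^n$ and standard basis vectors $v_i$, for $i\in S$, uniformly and independently. Let $t(P)$ be the probability that the map
$$\psi(x)=z+\sum_{i\in x}v_i$$
sends every edge of $P$ to an edge of $G$. We claim that if $P$ is recursively layered, then
$$t(P)\ge\delta^{2^{|S|-1}}.\tag{9}$$

For $|S|=1$ we have $t(P)=\delta$. Otherwise, the recursive decomposition of $S$ contains a layered pair $\{i,j\}$. Complementing all vertices of $P$ preserves both the decomposition and $t(P)$. So we may assume that no vertex contains both $i$ and $j$.

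Let $P^*$ be the image of $P$ obtained by replacing $j$ with $i$ in every vertex that contains $j$. This is a pattern with direction set $S\setminus\{j\}$. Every set in the decomposition other than $\{i\}$ and $\{j\}$ contains both of $i,j$ or neither, so its weight function is preserved. Hence $P^*$ is recursively layered.

Condition on $z$ and on all $v_k$ with $k\ne i,j$. Call a basis vector *good* if assigning it to $i$ maps $P^*$ into $G$, and let $\theta$ be the proportion of good vectors. The upper end of each edge of $P$ omits $i$ or omits $j$. So $P$ is mapped into $G$ whenever $v_i$ and $v_j$ are both good. Thus
$$t(P)\ge\mathbb E[\theta^2]\ge(\mathbb E\theta)^2=t(P^*)^2,$$
and (9) follows by induction.

Now take a recursively layered pattern $P\cong H$. It has $|S|\le d$. The map $\psi$ is injective when the $v_i$ are distinct, which fails with probability at most $d^2/n$. If $G$ is $H$-free, (9) therefore gives $\delta^{2^{d-1}}\le d^2/n$. ∎

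**Proof of Corollary 3.** Let $H_1,\dots,H_m$ be the components of $H$ that have an edge. For $2^n\ge|V(H)|$,
$$\max_i \mathrm{ex}(Q_n,H_i)\le \mathrm{ex}(Q_n,H)\le\max_i \mathrm{ex}(Q_n,H_i)+n|V(H)|.$$
For the upper bound, find the components one at a time, each time deleting all edges that meet the vertices already used. Theorem 1 now gives $4\Rightarrow1$ and $2\Rightarrow4$. The implication $1\Rightarrow2$ is trivial, and $1\Rightarrow3$ follows by taking a largest colour class.

If condition 4 fails, Theorem 2 gives constants $K$ and $K'$ such that $r_\square(H;q)>n$ whenever $n\ge2$ and $q\ge K'(\log n)^K$. This proves the final assertion, and with it $3\Rightarrow4$. ∎

The same proofs apply when the embedding is prescribed, as in [15]. Suppose that we forbid only the images of a connected pattern $P$ under isomorphisms of its cube onto faces of $Q_n$. Then there is a power saving if and only if $P$ becomes recursively layered after complementing some set of coordinates. We make no claim about the vertex patterns or the disconnected edge patterns considered in [15].

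## 5. Cycles: proof of Theorem 4

Following Füredi and Özkahya [12], we look for two cycles that meet in exactly one edge. The new point is that a random separation of their directions achieves this at the cost of only a constant factor.

**Lemma 8.** For $r,s\ge2$,
$$\mathrm{ex}(Q_n,C_{2r+2s-2})\le \mathrm{ex}(Q_n,C_{2r})+2^r\,\mathrm{ex}(Q_n,C_{2s}).$$

*Proof.* Suppose that $G\subseteq Q_n$ has more edges than the right side. Let $E_1$ be the set of edges that lie on a $2r$-cycle of $G$. The other edges form a $C_{2r}$-free graph, so $|E_1|>2^r\,\mathrm{ex}(Q_n,C_{2s})$.

For each $e\in E_1$, fix a $2r$-cycle $Z_e\subseteq G$ through $e$. Each direction occurs an even number of times on a cycle, so $Z_e$ has at most $r$ directions.

Choose $W\subseteq[n]$ uniformly at random. Let $E_2$ be the set of $e\in E_1$ such that $S(Z_e)\cap W$ consists of exactly the direction of $e$. Each $e\in E_1$ belongs to $E_2$ with probability at least $2^{-r}$. So we can fix $W$ with $|E_2|>\mathrm{ex}(Q_n,C_{2s})$. Then $E_2$ contains a $2s$-cycle $Z$, and $S(Z)\subseteq W$.

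Take an edge $e$ of $Z$, with direction $i$. The only common direction of $Z$ and $Z_e$ is $i$. So each coordinate other than $i$ is constant on at least one of the two cycles. A common vertex of the cycles thus agrees with the ends of $e$ in all these coordinates, and so is an end of $e$. Therefore $(Z\cup Z_e)-e$ is a cycle of length $2r+2s-2$ in $G$. ∎

Let $\ell\ge7$ be odd. Put $a=\lfloor(\ell+1)/4\rfloor$ and $b=(\ell+1)/2-a$. Then $b\ge a\ge2$ and $4a+4b-2=2\ell$. Lemma 8 and (1) give
$$\mathrm{ex}(Q_n,C_{2\ell})\le \mathrm{ex}(Q_n,C_{4a})+4^{a}\,\mathrm{ex}(Q_n,C_{4b})=O\big(n^{1/2+1/(2a)}2^n\big).$$
This proves Theorem 4. ∎

We recall the standard lower bound. A $2\ell$-cycle has at most $\ell$ directions, so $Q_n$ contains $O(n^\ell2^n)$ of them. Keep each edge independently with probability $cn^{-(\ell-1)/(2\ell-1)}$, and delete one edge from each surviving $2\ell$-cycle. For small $c>0$, the expected number of remaining edges is $\Omega(n^{1/2+1/(4\ell-2)}2^n)$.

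## 6. A family for which the logarithm is necessary

We write $x+k$ and $x-j$ for adding and removing an element. Let $G\subseteq Q_n$, and let $e=\{x,y\}$ be an edge of $G$ with $y=x+i$. Define a bipartite digraph $D_e$ as follows.

- Its vertices are the $k\notin y$ with $\{x,x+k\}\in E(G)$, and the $j\in x$ with $\{y-j,y\}\in E(G)$.
- There is an arc $k\to j$ if $\{y-j,\,y-j+k\}\in E(G)$.
- There is an arc $j\to k$ if $\{x+k-j,\,x+k\}\in E(G)$.

Call $G$ *locally acyclic* if no $D_e$ has a directed cycle.

A directed cycle of length $2m$ in $D_e$ corresponds to a pattern in $G$ that is a tree with $4m+1$ edges and diameter 5. For $m=1$ this is the hexagon minus an edge studied in [5, 13].

None of these patterns is recursively layered. Suppose its directions were split into layered sets $I_1$ and $I_2$. Some lower vertex meets edges from both sets, since $i$ meets each $k$ at $x$, and each $j$ meets some $k$ at $y-j$. Symmetrically, some upper vertex meets edges from both sets. Both $w_{I_1}$ and $w_{I_2}$ are minimal at the first vertex and maximal at the second. The sizes of these vertices would then differ by 2, which is impossible.

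**Proposition 9.** The largest number of edges in a locally acyclic subgraph of $Q_n$ is $\Theta(n2^n/\log n)$.

*Proof.* For the lower bound, use the tree of Section 3.1. Let $h(i,j)$ be the depth of the smallest node containing the distinct leaves $i$ and $j$. Colour the edge $\{x,x+i\}$ by $\sum_{j\in x}h(i,j)$ modulo $L$, and let $G$ be a largest colour class.

An arc $k\to j$ in $D_e$ gives two edges of direction $k$ and of the same colour, with lower ends $x$ and $x+i-j$. Hence $h(k,i)=h(k,j)$. Since the tree is binary, this implies $h(i,j)>h(i,k)$. Likewise, an arc $j\to k$ gives $h(j,i)=h(j,k)$, and so $h(i,k)>h(i,j)$. Thus $h(i,\cdot)$ increases along every arc, and $G$ is locally acyclic.

For the upper bound, let $G$ be locally acyclic, and put
$$\Phi=\sum_{e\in E(G)}\ \sum_{v\in V(D_e)}\frac1{1+\deg^+_{D_e}(v)}.$$
For $k\notin y$, let $N(y,k)$ be the set of $i\in y$ such that $y-i$ is adjacent in $G$ to both $y$ and $y-i+k$. The element $k$ is a vertex of $D_{\{y-i,y\}}$ exactly when $i\in N(y,k)$, and its out-degree there is $|N(y,k)|-1$. So each pair $(y,k)$ contributes at most 1 to $\Phi$. By symmetry, so does each pair $(x,j)$ with $j\in x$. Hence $\Phi\le n2^n$.

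The vertices of an acyclic digraph can be ordered so that the $s$-th has out-degree at most $s-1$. If $D_e$ has $M$ vertices, its contribution to $\Phi$ is therefore at least $1+\frac12+\dots+\frac1M\ge\ln(M+1)$.

Let $u(x)$ be the number of edges of $G$ with lower end $x$. For each such edge we have $M+1\ge u(x)$. Thus
$$\sum_x u(x)\ln u(x)\le\Phi\le n2^n.$$
By convexity, $\bar u=|E(G)|/2^n$ satisfies $\bar u\ln\bar u\le n$, so $\bar u=O(n/\log n)$. ∎

To remove the logarithm from Theorem 1(b) for these patterns, a construction would have to allow long directed cycles in the digraphs $D_e$ while excluding short ones. I do not know whether this is possible, or whether some single graph has zero Turán density without a power saving.
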